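\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{examp}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\sH}{\mathscr H}
\newcommand{\sL}{\mathscr L}
\newcommand{\Fav}{\mathcal F}
\newcommand{\e}{\varepsilon}
\newcommand{\bv}{\beta^{\operatorname{var}}}
\newcommand{\lm}{\underline{\mathfrak m}}
\newcommand{\um}{\overline{\mathfrak m}}
\newcommand{\ldim}{\underline{\dim}^{\mathrm{out}}_M}
\newcommand{\udim}{\overline{\dim}^{\mathrm{out}}_M}
\newcommand{\sdim}{\underline{\dim}_S}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\sk}{sk}
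\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Gr}{Gr}

\title{The range of the basic scaling exponents of compact sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Radunovi\'c and Winter attached to a compact set in $\R^d$ a family of
basic functions and basic scaling exponents, derived from its support
measures. They showed that the largest upper exponent is the upper outer
Minkowski dimension. We give necessary and sufficient conditions for
prescribed numbers to be the lower and upper basic exponents and the
lower outer Minkowski dimension of a compact set. More generally, we
characterize the possible basic functions up to logarithmic factors.
There are two obstructions. One is isoperimetric. The other says that a
support measure can vanish below a nonvanishing one only if the measures
of still lower order grow fast enough; its proof uses a fully nonlinear
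curvature equation. As consequences, we answer two questions of
Radunovi\'c and Winter and obtain the sharp inequality between the lower
S-dimension and the lower Minkowski dimension.
\end{abstract}

\maketitle
{\small\tableofcontents}

\section{Introduction}

In this paper we determine which values the basic scaling exponents of a
compact set $A\subset\R^d$, $d\ge2$, can take. These exponents were
introduced by Radunovi\'c and Winter \cite{RW}. They are built from the
support measures $\mu_0(A;\cdot),\dots,\mu_{d-1}(A;\cdot)$ of Hug, Last
and Weil \cite{HLW}. Let $\bv_i(A;t)$ be the total variation of
$\mu_i(A;\cdot)$ on the normal pairs with local reach larger than $t$.
Then the lower and upper $i$-th basic scaling exponents are
\[
\lm_i(A)=\liminf_{t\searrow0}\frac{\log(t^{-i}\bv_i(A;t))}{|\log t|},
\qquad
\um_i(A)=\limsup_{t\searrow0}\frac{\log(t^{-i}\bv_i(A;t))}{|\log t|}.
\]
The main theorem of \cite{RW}, Theorem~3.8 there, states that
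$\mu_0(A;\cdot)\not\equiv0$, that $i\le\lm_i(A)\le\um_i(A)$ whenever
$\mu_i(A;\cdot)\not\equiv0$, and that
\begin{equation}\label{eq:RW}
\max_i\um_i(A)=\udim A,\qquad \max_i\lm_i(A)\le\ldim A,
\end{equation}
where the right-hand sides are the outer Minkowski dimensions. Two
questions about its sharpness are left open in
\cite[Remarks 3.10 and 3.11]{RW}: whether the inequality in
\eqref{eq:RW} can be strict, and whether for $d>2$ any nonempty set of
indices can be the set where the largest exponent is attained.

The closest earlier results on lower dimensions concern the lower
S-dimension $\sdim A$, which is defined through the surface area of the
parallel sets. Rataj and Winter \cite{RaW} proved
\begin{equation}\label{eq:RaW}
\tfrac{d-1}{d}\,\underline{\dim}_MA\le\sdim A\le\underline{\dim}_MA .
\end{equation}
Winter \cite{Wi} constructed sets with
$d-1<\sdim A<\underline{\dim}_MA<d$ and showed that the constant
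$\frac{d-1}d$ cannot be increased. He asked whether it is attained, and
whether equality of the two lower dimensions is related to the existence
of the Minkowski dimension. See \cite{RaW2} for the situation under
two-sided bounds on the contents.

Our main result, Theorem~\ref{thm:range}, is the complete list of
relations between the numbers $\lm_i(A)$, $\um_i(A)$ and $\ldim A$. The
conditions of \cite{RW} turn out not to be sufficient, even if all
exponents exist. For instance, we show that
\begin{equation}\label{eq:intro-gap}
\max_{j\le k}\um_j(A)\ge\min\{k,\udim A\},\qquad k=0,\dots,d-1.
\end{equation}
Both questions from \cite{RW} have a positive answer. With $D=\ldim A$,
the optimal bounds for the lower exponents are
\[
\min\Big\{1,\frac{d(d-1)D}{d(d-1)+D}\Big\}\le\max_i\lm_i(A)\le D,
\qquad
\frac{d(d-1)D}{d(d-1)+D}\le\sdim A\le D.
\]
The second lower bound improves \eqref{eq:RaW} for every $D\in(0,d)$.
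Corollary~\ref{cor:S} also answers both questions of Winter for $d\ge2$.

These results come from a characterization of the functions
$\bv_i(A;\cdot)$ themselves, up to logarithmic factors; see
Theorem~\ref{thm:functions}. Its main ingredient, which also gives
\eqref{eq:intro-gap}, is a lower bound for the $k$-th support measure of
a parallel set in terms of its $(k+1)$-dimensional projections
(Theorem~\ref{thm:ineq}). The difficulty is cancellation: the density of
$\mu_k$ is an elementary symmetric function of the principal curvatures,
and it can vanish on curved pieces such as minimal surfaces. We handle
this by enclosing a long cylinder over the set in a hypersurface whose
curvatures lie in a G\r{a}rding cone.

The enclosing hypersurface solves a penalized obstacle problem. Such
problems for the same operator were studied by Dai, Wang and Zhou
\cite{DWZ}; for the mean curvature, the idea is related to the
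mean-convex hull \cite{Sp}. Curvature equations were used to study
quermassintegrals by Trudinger \cite{Tr}, and \cite{CW} contains
inequalities for quermassintegrals under convexity assumptions of
G\r{a}rding type. No assumption of this kind is available here.

\medskip
\noindent{\bf Outline.}
Section~\ref{sec:pre} collects the facts on support measures that we
need. The results are stated in Section~\ref{sec:main}. The two parts of
Theorem~\ref{thm:functions} are proved in Sections~\ref{sec:nec} and
\ref{sec:suff}, and Theorem~\ref{thm:range} and its corollaries in
Section~\ref{sec:range}. Section~\ref{sec:ex} contains examples, one of
which shows that the logarithm in Theorem~\ref{thm:functions} cannot be
replaced by a constant. Section~\ref{sec:out} lists what remains open.

\section{Preliminaries}\label{sec:pre}

Throughout, $d\ge2$, $I_d=\{0,\dots,d-1\}$, and $A\subset\R^d$ is nonempty
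and compact. We write $A_t=\{\dist(\cdot,A)\le t\}$, $V=\sL^d$,
$\omega_j=\sH^{j-1}(\mathbb S^{j-1})$, and $\sigma_j$ for the $j$-th
elementary symmetric polynomial. The letters $c,C$ denote positive
constants that may change from line to line.

We recall the following from \cite[\S2 and Cor.~4.4]{HLW}; see also
\cite[\S\S2, 5]{RW}. For $x\in A$ and $u\in\mathbb S^{d-1}$, the local
reach is $\delta(x,u)=\sup\{s\ge0:\dist(x+su,A)=s\}$. The normal bundle
$N(A)=\{\delta>0\}$ is countably $(d-1)$-rectifiable. At
$\sH^{d-1}$-almost every $(x,u)\in N(A)$, its approximate tangent space
is spanned by vectors $(v_i,\varkappa_iv_i)$. Here $v_1,\dots,v_{d-1}$ is
an orthonormal basis of $u^\perp$, the $\varkappa_i\in(-\infty,\infty]$
are the generalized principal curvatures, and $(v_i,\infty v_i)$ means
$(0,v_i)$. Define $H_j$ and $\Theta_j$ by
\[
\Theta_0(s)=\prod_{i=1}^{d-1}\frac{1+s\varkappa_i}{\sqrt{1+\varkappa_i^2}}
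=\sum_{r=0}^{d-1}s^rH_r,\qquad
\Theta_j(s)=\sum_{r=j}^{d-1}\binom rj s^{r-j}H_r .
\]
The factors of $\Theta_0(s)$ are positive for $0<s<\delta$. The support
measure $\mu_i(A;\cdot)$ has density $H_{d-1-i}/\omega_{d-i}$ with respect
to $\sH^{d-1}$ on $N(A)$, and
$\bv_i(A;t)=|\mu_i|(A;\{\delta>t\})$ is finite for $t>0$. The general
Steiner formula reads
\begin{equation}\label{eq:steiner}
\int_{\R^d\setminus A}f\,dy=\int_0^\infty\int_{\{\delta>s\}}
f(x+su)\,\Theta_0(s)\,d\sH^{d-1}\,ds .
\end{equation}
The positive part of $\mu_k(A_s;\cdot)$ has total mass
\begin{equation}\label{eq:parallel}
\mu_k^+(A_s)=\frac1{\omega_{d-k}}\int_{\{\delta>s\}}
\Theta_{d-1-k}(s)^+\,d\sH^{d-1}\le C\sum_{j\le k}s^{k-j}\bv_j(A;s).
\end{equation}
By dominated convergence, it is right continuous in $s$. The function
$S(t)=\int_{\{\delta>t\}}\Theta_0(t)\,d\sH^{d-1}=2\mu_{d-1}(A_t)$ is the
right derivative of $V(A_t)$.

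The function $\dist(\cdot,A)$ is locally semiconcave off $A$. By
\cite[Thm.~1.1]{Sa}, at almost every point $y=x+su$ with
$0<s<\delta(x,u)$, its Hessian has the eigenvalue $0$ in the direction $u$
of its gradient, and the eigenvalues
$\chi_i=\varkappa_i/(1+s\varkappa_i)$ on $u^\perp$. Expanding the product
gives
\begin{equation}\label{eq:chi}
\sigma_j(\chi)\,\Theta_0(s)=\Theta_j(s).
\end{equation}

For a tuple $\phi=(\phi_i)_{i\in I_d}$ of nonincreasing functions
$(0,1]\to[0,\infty)$, put
\[
J(\phi)=\{i:\phi_i\not\equiv0\},\qquad
G_\phi(t)=\sum_{i\in I_d}t^{-i}\phi_i(t),\qquad
V_\phi(t)=\int_0^ts^{d-1}G_\phi(s)\,ds .
\]
We write $\beta=(\bv_i(A;\cdot))_{i\in I_d}$ and
$J(A)=J(\beta)=\{i:\mu_i(A;\cdot)\not\equiv0\}$. The next lemma is a
variant of \cite[Prop.~4.4]{RW}.

\begin{lemma}\label{lem:comp}
With constants depending only on $d$,
\begin{enumerate}
\item[(i)] $cV_\beta(t)\le V(A_t\setminus A)\le CV_\beta(t)$;
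\item[(ii)] $ct^{d-1}G_\beta(2t)\le S(t)\le Ct^{d-1}G_\beta(t)$;
\item[(iii)] $|\mu_i|(A;\{x\in X,\ \delta>r\})\le Cr^i$ for every ball
$X$ of radius $r$.
\end{enumerate}
\end{lemma}

\begin{proof}
All norms on the polynomials of degree at most $d-1$ are equivalent.
Hence, for $\tau\le\delta$, the integral $\int_0^\tau\Theta_0$ is
comparable to $\sum_j\tau^{j+1}|H_j|$. Taking $\tau=\min\{t,\delta\}$ and
integrating over $N(A)$ gives (i), by \eqref{eq:steiner}. Taking $\tau=r$
and, for $f$, the indicator function of the doubled ball gives (iii). The
upper bound in (ii) is clear. Since $s^{1-d}\Theta_0(s)$ is nonincreasing
on $(0,\delta)$, on $\{\delta>2t\}$ we have
$\sum_j(2t)^j|H_j|\le C\max_{[t,2t]}\Theta_0\le C\Theta_0(t)$. Integration
gives the lower bound.
\end{proof}

By \cite[Prop.~6.4]{RW}, $\sdim A$ can be computed from $S(t)$ in place
of $\sH^{d-1}(\partial A_t)$. Therefore
\begin{equation}\label{eq:dims}
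\ldim A=\liminf_{t\searrow0}\frac{\log(t^{-d}V_\beta(t))}{|\log t|},\qquad
\sdim A=\liminf_{t\searrow0}\frac{\log G_\beta(t)}{|\log t|}.
\end{equation}
In particular, $\max_i\lm_i(A)\le\sdim A\le\ldim A$.

\section{The range of basic functions and basic exponents}\label{sec:main}

A \emph{gap} of a set $J\subset I_d$ is an index $k\notin J$ with
$k<\max J$.

\begin{definition}[Admissible tuples]
A tuple $\phi$ as above is \emph{admissible} if there are $c,C>0$ such
that, for all sufficiently small $t$,
\begin{enumerate}
\item[(A1)] $0\in J(\phi)$;
\item[(A2)] $V_\phi(t)\le Ct^dG_\phi(t)^{d/(d-1)}$;
\item[(A3)] $\sum_{j<k}t^{k-j}\phi_j(t)\ge c$ for every gap $k$ of
$J(\phi)$.
\end{enumerate}
\end{definition}

\begin{theorem}[Range of the basic functions]\label{thm:functions}\
\begin{enumerate}
\item[(i)] For every nonempty compact set $A\subset\R^d$, the tuple
$(\bv_i(A;\cdot))_{i\in I_d}$ is admissible.
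\item[(ii)] For every admissible $\phi$, there are a compact set
$A\subset\R^d$ with $V(A)=0$ and nonnegative support measures, and
constants $c,C>0$, such that for all $i\in I_d$ and all small $t$,
\begin{gather}
c\,\phi_i(t/c)\le\bv_i(A;t)\le C|\log t|^d\,\phi_i(ct),\label{eq:real1}\\
c\,V_\phi(t)\le V(A_t)\le C|\log t|^d\,V_\phi(t).\label{eq:real2}
\end{gather}
\end{enumerate}
\end{theorem}

The exponents do not see logarithmic factors, so their range can be
determined exactly. For $i\in I_d$ and $i\le a\le w\le d$, let
\[
\Psi_i(a,w)=i+\frac{(a-i)(d-i)}{(a-i)+(d-w)},\qquad \Psi_i(i,d):=d .
\]
Then $a\le\Psi_i(a,w)\le w$, and
\begin{equation}\label{eq:Psi}
\Psi_i(a,w)=\inf_{0<y\le1}\frac{\max\{a-i(1-y),\ w-d(1-y)\}}{y}.
\end{equation}
Indeed, the quotient is the maximum of the nonincreasing function
$i+(a-i)/y$ and the nondecreasing function $d-(d-w)/y$. They meet at
$y=(a-i+d-w)/(d-i)$, except that for $a=i$, $w=d$ both are constant.

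\begin{theorem}[Range of the basic exponents]\label{thm:range}
Let $J\subset I_d$ be nonempty, and let $a_i,b_i$ $(i\in J)$ and $D$ be
real numbers. Choose $p\in J$ with $b_p=B:=\max_ib_i$, and put
\[
B'=\max_{i\in J\setminus\{p\}}b_i,\qquad
w_0=\min\Big\{B,\ \tfrac d{d-1}\max\{a_p,B'\}\Big\},
\]
where $\max\emptyset=-\infty$. There is a nonempty compact set
$A\subset\R^d$ with
\[
J(A)=J,\qquad \lm_i(A)=a_i,\quad\um_i(A)=b_i\quad(i\in J),\qquad
\ldim A=D
\]
if and only if the following conditions hold.
\begin{enumerate}
\item[(R1)] $0\in J$, and $i\le a_i\le b_i\le d$ for all $i\in J$.
\item[(R2)] For every gap $k$ of $J$, either $a_j\ge k$ for some $j<k$,
or $b_j\ge k$ for at least two indices $j<k$.
\item[(R3)] $\max_ia_i\le D\le\max\{B',\Psi_p(a_p,w_0)\}$.
\end{enumerate}
In this case $\udim A=B$, and $A$ can be chosen with $V(A)=0$.
\end{theorem}

Condition (R1), the first inequality in (R3) and the identity
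$\udim A=B$ are due to \cite{RW}. Condition (R2), the second inequality
in (R3) and the sufficiency are new. We single out three consequences.

\begin{corollary}[Upper exponents]\label{cor:upper}
A vector $(b_0,\dots,b_{d-1})$ is the vector of upper basic exponents of
a nonempty compact set if and only if $b_0\in[0,d]$,
$b_i\in\{-\infty\}\cup[i,d]$ for $i\ge1$, and
\[
\max_{j\le k}b_j\ge k\qquad\text{whenever } k\le\max\{i:b_i>-\infty\}.
\]
The set can then be chosen so that all its basic exponents exist. In
particular, \eqref{eq:intro-gap} holds, and every nonempty subset of
$I_d$ occurs as the set of indices of the largest exponents.
\end{corollary}

\begin{corollary}[Lower S-dimension]\label{cor:S}
A triple $(s,D,B)$ equals $(\sdim A,\ldim A,\udim A)$ for some nonempty
compact set $A\subset\R^d$ if and only if
\begin{equation}\label{eq:triple}
0\le s\le D\le B\le d\qquad\text{and}\qquad
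D\le\frac{ds}{s+d-\min\{B,\frac d{d-1}s\}} .
\end{equation}
The set can be chosen with $V(A)=0$ and $J(A)=\{0\}$. In particular, the
pair $(s,D)$ occurs if and only if $0\le D\le d$ and
$\frac{d(d-1)D}{d(d-1)+D}\le s\le D$.
\end{corollary}

This answers the questions in \cite[\S2]{Wi}. The equality
$s=\frac{d-1}dD$ occurs exactly for $D\in\{0,d\}$. The equality $s=D$
does not imply $D=B$. Conversely, $D=B$ and \eqref{eq:triple} give
$(d-D)(D-s)\le0$, so $D=B<d$ implies $s=D$. For $D=B=d$, every
$s\in[d-1,d]$ occurs.

\begin{corollary}[Lower exponents]\label{cor:lower}
A pair $(a,D)$ equals $(\max_i\lm_i(A),\ldim A)$ for some nonempty
compact set $A\subset\R^d$ if and only if $0\le D\le d$ and
\[
\min\Big\{1,\frac{d(d-1)D}{d(d-1)+D}\Big\}\le a\le D .
\]
\end{corollary}

\section{Proof of Theorem~\ref{thm:functions}(i)}\label{sec:nec}

For a compact set $\Omega\subset\R^d$, let
\[
\Fav_j(\Omega)=\int_{\Gr(d,j)}\sL^j(p_E\Omega)\,dE ,
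\]
where $p_E$ is the orthogonal projection onto $E$ and $dE$ is the
invariant probability measure on the Grassmannian. Condition (A3) will
follow from the next inequality.

\begin{theorem}\label{thm:ineq}
Let $1\le k\le d-2$. There is a constant $C=C(d)$ such that, for every
nonempty compact set $A\subset\R^d$ and every $t>0$,
\[
\Fav_{k+1}(A_t)\le C\diam(A_t)\,\mu_k^+(A_t).
\]
\end{theorem}

We first recall some facts about curvature equations. Then we prove a
version of the inequality for smooth functions
(Proposition~\ref{prop:smooth}) and apply it to functions of the distance
from $A$.

Fix $k$ and put $m=d-1-k\in\{1,\dots,d-2\}$. The G\r{a}rding cone is
$\Gamma_m=\{\lambda:\sigma_1(\lambda)>0,\dots,\sigma_m(\lambda)>0\}$. We
use its standard properties; see e.g.\ \cite{LT}. The function $\sigma_m$
vanishes on $\partial\Gamma_m$. Increasing an entry of
$\lambda\in\Gamma_m$ keeps $\lambda$ in $\Gamma_m$ and increases
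$\sigma_m$. The vector $(\lambda|i)$ obtained by deleting $\lambda_i$
lies in $\Gamma_{m-1}$. The next lemma is also known, and we include its
short proof.

\begin{lemma}\label{lem:cone}
Let $\lambda\in\Gamma_m\subset\R^d$. Then
\begin{enumerate}
\item[(a)] $\sigma_{m-1}(\lambda|i)\le\frac md(d-m+1)\,
\sigma_{m-1}(\lambda)$ for every $i$;
\item[(b)] $|\lambda_{i_1}\cdots\lambda_{i_{m-1}}|\le
d^{m-1}\sigma_{m-1}(\lambda)$ whenever $i_1<\dots<i_{m-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both claims are trivial for $m=1$, so let $m\ge2$. Put
$s_j=\sigma_j(\lambda|i)$. Then $s_{m-1},s_{m-2}>0$, and
$\sigma_m(\lambda)>0$ means $\lambda_i>-s_m/s_{m-1}$. Newton's inequality
$s_ms_{m-2}\le\frac{(m-1)(d-m)}{m(d-m+1)}s_{m-1}^2$ gives
\[
\sigma_{m-1}(\lambda)=s_{m-1}+\lambda_is_{m-2}\ge\frac{d}{m(d-m+1)}s_{m-1},
\]
which is (a). For (b), let $\lambda_1\ge\dots\ge\lambda_d$. Deleting the
first $m-1$ entries shows $\lambda_m+\dots+\lambda_d>0$. Hence
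$\lambda_m>0$ and $|\lambda_i|\le d\lambda_m$ for $i\ge m$. Moreover,
$\sigma_{m-1}(\lambda)\ge\lambda_1\sigma_{m-2}(\lambda|1)$, and by
induction $\sigma_{m-1}(\lambda)\ge\lambda_1\cdots\lambda_{m-1}$.
\end{proof}

For a function $v$ on a subset of $\R^d$, let $\lambda[v]\in\R^d$ be the
vector of principal curvatures of its graph, with the sign for which
convex functions have nonnegative curvatures. Put
\[
F[v]=\sigma_m(\lambda[v])\ \text{ where }\lambda[v]\in\Gamma_m,
\qquad F[v]=0\ \text{ elsewhere.}
\]
This is a continuous function of $(Dv,D^2v)$, nondecreasing in $D^2v$.
Let $U$ be the open unit ball of $\R^d$. We use the following special
case of \cite[Thm.~2]{CL}, which extends a theorem of Caffarelli,
Nirenberg and Spruck \cite{CNS}.

\begin{theorem}[de Lira and Cruz]\label{thm:CL}
Let $\psi\in C^\infty(\overline U\times\R)$ be bounded, with $\inf\psi>0$
and $\partial_z\psi(x,z)\ge0$. Suppose that
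$\underline v\in C^2(\overline U)$ has positive definite Hessian,
vanishes on $\partial U$, and satisfies
$\sigma_m(\lambda[\underline v])\ge\psi(x,\underline v)$. Then there is
$v\in C^4(\overline U)$ with $\lambda[v]\in\Gamma_m$,
$\sigma_m(\lambda[v])=\psi(x,v)$ in $U$, and $v=0$ on $\partial U$.
\end{theorem}

By elliptic regularity, $v$ is smooth in $U$.

\begin{proposition}\label{prop:smooth}
Let $\Omega\subset U$ be compact and $\Lambda>3$. Let
$\varphi\in C^\infty(\R^d)$ equal $1$ outside a compact subset of $U$,
and let $\varphi\le-\Lambda$ on $\Omega$. Then, with $C=C(d)$,
\[
(\Lambda-3)\,\Fav_{k+1}(\Omega)\le C\int F[\varphi]\,|D\varphi|\,dx+C .
\]
\end{proposition}

\begin{proof}
Denote the integral by $I$.

\emph{Step 1: a graph below $\varphi$.} The function $F[\varphi]$ is
continuous and has compact support in $U$. Choose $f\in C_c^\infty(U)$
with $f\ge F[\varphi]$ and $\int f|D\varphi|\le I+1$. Let
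$\underline v=K(|x|^2-1)$, with $K>0$ so large that
$\underline v\le\varphi-1$ on the support of $f$. Let
$0<\e<\min\{1,\min_{\overline U}F[\underline v]\}$. Choose a smooth
nondecreasing function $\theta$ that is $0$ on $(-\infty,-\e]$ and $1$ on
$[0,\infty)$, and put
\[
\psi(x,z)=f(x)\,\theta(z-\varphi(x))+\e .
\]
Then $\psi(x,\underline v)=\e<F[\underline v]$, so Theorem~\ref{thm:CL}
provides a solution $v$. We claim that
\begin{equation}\label{eq:order}
\underline v\le v\le0\qquad\text{and}\qquad v<\varphi .
\end{equation}
Since $\sigma_1(\lambda[v])>0$, the function $v$ has no interior maximum,
so $v\le0$. At a positive maximum of $\underline v-v$ we would have
$F[\underline v]\le F[v]=\psi(x,v)\le\psi(x,\underline v)=\e$, which is
false. A nonnegative maximum of $v-\varphi$ would lie in $U$, and there
$f+\e=F[v]\le F[\varphi]\le f$, which is also false. This proves
\eqref{eq:order}.

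Let $\Xi(s)=\int_{-\infty}^s\theta$. By \eqref{eq:order},
$0\le\Xi(v-\varphi)\le\e$. Integration by parts gives
\begin{align*}
\int_U\psi(x,v)\,x\cdot Dv
&=\int_Uf\,\theta(v-\varphi)\,x\cdot D\varphi
-\int_U\Xi(v-\varphi)\operatorname{div}(fx)-\e d\int_Uv\\
&\le I+1+\e\int_U\big(|\operatorname{div}(fx)|+d|\underline v|\big).
\end{align*}
Neither $f$ nor $\underline v$ depends on $\e$, so we may fix $\e$ such
that
\begin{equation}\label{eq:virial}
\int_U\sigma_m(\lambda[v])\,x\cdot Dv\,dx\le I+2 .
\end{equation}

\emph{Step 2: a Minkowski formula.} Let $M\subset\R^{d+1}$ be the graph
of $v$, $\nu$ its downward unit normal, $\mathsf S=D\nu$ its shape
operator, and $e$ the vertical unit vector. We abbreviate
$\sigma_j=\sigma_j(\lambda[v])$. The Newton tensor $T$ has the
eigenvectors of $\mathsf S$ and the eigenvalues
$\sigma_{m-1}(\lambda|i)$. It is divergence free, and
$\tr T=(d-m+1)\sigma_{m-1}$, $\tr(T\mathsf S)=m\sigma_m$; see \cite{Re}.
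Let $Y(x,z)=(x,0)$ and let $\top$ denote tangential parts. By
Lemma~\ref{lem:cone}(a),
\[
\operatorname{div}_M(TY^\top)
=\tr T-\langle Te^\top,e^\top\rangle-m\sigma_m\langle Y,\nu\rangle
\ge\Big(1-\frac md\Big)\tr T-m\sigma_m\langle Y,\nu\rangle .
\]
Along $\partial M=\partial U\times\{0\}$, the unit vector $Y$ is
orthogonal to $\partial M$. Thus $Y^\top=\langle Y,\eta\rangle\eta$, where
$\eta$ is the outer conormal. The restriction of the second fundamental
form of $M$ to the tangent space of $\partial M$ is $\langle Y,\nu\rangle$
times the metric, and $\langle T\eta,\eta\rangle$ is $\sigma_{m-1}$ of
this restriction. So $|\langle TY^\top,\eta\rangle|\le\binom{d-1}{m-1}$.
Since $\langle Y,\nu\rangle\,d\sH^d=x\cdot Dv\,dx$, the divergence theorem
and \eqref{eq:virial} yield
\begin{equation}\label{eq:mink}
\int_M\sigma_{m-1}\,d\sH^d\le C(I+1).
\end{equation}

\emph{Step 3: slicing.} By \eqref{eq:order}, the set
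$Z=\Omega\times[-\Lambda,-3]$ lies in the body $\{v(x)\le z\le0\}$. Let
$\mathcal G$ be the set of $L\in\Gr(d+1,m)$ with $|p_Le|\le1/\sqrt2$; it
has positive measure. Fix $L\in\mathcal G$, and let $E=L^\perp$, which has
dimension $k+2$. The vertical part of a vector in $L$ is no longer than
its horizontal part. Hence, for $y\in p_EZ$, the plane $y+L$ meets
$\overline U\times\R$ only in $\{z\le-1\}$. It follows that
$M_y=M\cap(y+L)$ is nonempty, compact and disjoint from $\partial M$.

By Sard's theorem, for almost every such $y$ the set $M_y$ is a closed
smooth hypersurface of $y+L$ (a finite set if $m=1$), on which
$p_L\nu\ne0$. Every height function has a maximum on $M_y$, so the total
absolute Gauss--Kronecker curvature of $M_y$ is at least $\omega_m/2$.
The second fundamental form of $M_y$ in $y+L$ is the restriction of that
of $M$, divided by $|p_L\nu|$. By Lemma~\ref{lem:cone}(b), its
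determinant is at most $C|p_L\nu|^{1-m}\sigma_{m-1}$ in absolute value.
The coarea factor of $p_E|_M$ is $|p_L\nu|$. Therefore
\[
\sL^{k+2}(p_EZ)\le C\int_{M\cap\{p_L\nu\ne0\}}
|p_L\nu|^{2-m}\sigma_{m-1}\,d\sH^d .
\]
On the other hand, $E_0=E\cap e^\perp$ belongs to $\Gr(d,k+1)$, and by
Fubini's theorem
\[
\sL^{k+2}(p_EZ)\ge(\Lambda-3)\,|p_Ee|\,\sL^{k+1}(p_{E_0}\Omega),
\qquad |p_Ee|\ge1/\sqrt2 .
\]
Now integrate over $L\in\mathcal G$. As $\mathcal G$ is invariant under
$O(d)$, the space $E_0$ is uniformly distributed. The integral
$\int|p_L\nu|^{2-m}\,dL$ over $\Gr(d+1,m)$ does not depend on $\nu$, and it
is finite because $\dim L=m$. Thus
$(\Lambda-3)\Fav_{k+1}(\Omega)\le C\int_M\sigma_{m-1}$, and
\eqref{eq:mink} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ineq}]
Both sides are translation invariant and homogeneous of degree $k+1$. We
may assume that $0\in A$ and $\diam A_t=1/2$, so that $A_{2t}\subset U$.
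Let $0<\tau\le t$. Let $g$ be smooth and nondecreasing, equal to $0$ near
$(-\infty,t]$ and to $1$ on $[t+\tau,\infty)$. For $\Lambda>3$, put
\[
\varphi=1+(\Lambda+1)\big(g(\dist(\cdot,A))-1\big).
\]
This function is Lipschitz and semiconcave. Its mollifications
$\varphi_\eta$ satisfy the hypotheses of Proposition~\ref{prop:smooth}
with $\Omega=A_t$ for small $\eta$. Their gradients are uniformly bounded
and their Hessians are uniformly bounded from above. So the functions
$F[\varphi_\eta]$ are uniformly bounded, by the monotonicity of $F$.
Moreover, $D\varphi_\eta$ and $D^2\varphi_\eta$ converge almost
everywhere to the gradient and the Alexandrov Hessian of $\varphi$; see
\cite[\S6.4]{EG}. By dominated convergence, the conclusion of
Proposition~\ref{prop:smooth} holds for $\varphi$.

Write $s=\dist(y,A)$, $q=(\Lambda+1)g'(s)=|D\varphi(y)|$ and
$W=\sqrt{1+q^2}$. At almost every $y\notin A$, the entries of
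$\lambda[\varphi]$ are $q\chi_1/W,\dots,q\chi_{d-1}/W$ and
$(\Lambda+1)g''(s)/W^3$. Hence
\[
\frac{F[\varphi]\,|D\varphi|}{\Lambda+1}\le
g'(s)\,\sigma_m(\chi)^++\frac q{W^3}\,|g''(s)|\,|\sigma_{m-1}(\chi)| .
\]
By \eqref{eq:steiner} and \eqref{eq:chi}, $\sigma_{m-1}(\chi)$ is
integrable on $A_{2t}\setminus A_t$. The factor $q/W^3$ is at most $1$ and
tends to $0$ pointwise as $\Lambda\to\infty$. We divide the inequality of
Proposition~\ref{prop:smooth} by $\Lambda+1$ and let $\Lambda\to\infty$.
Using \eqref{eq:steiner}--\eqref{eq:chi}, we obtain
\[
\Fav_{k+1}(A_t)\le C\int g'(\dist(y,A))\,\sigma_m(\chi)^+\,dy
=C\omega_{d-k}\int_t^{t+\tau}g'(s)\,\mu_k^+(A_s)\,ds .
\]
Since $\int g'=1$ and $\mu_k^+(A_s)$ is right continuous, the claim
follows as $\tau\searrow0$.
\end{proof}

\begin{lemma}\label{lem:fav}
If $\mu_l(A;\cdot)\not\equiv0$ for some $l>k$, then $\Fav_{k+1}(A)>0$.
\end{lemma}

\begin{proof}
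Where $H_{d-1-l}\ne0$, at most $d-1-l$ of the curvatures $\varkappa_i$ are
infinite. So, on a subset of $N(A)$ of positive measure, the map
$(x,u)\mapsto x$ has rank at least $l\ge k+1$ on the tangent space. At
each such point, $(x,u)\mapsto p_Ex$ has rank $k+1$ for almost every
$E\in\Gr(d,k+1)$. By Fubini's theorem, for almost every $E$ the latter map
has rank $k+1$ on a set of positive measure. The coarea formula
\cite[3.2.22]{Fe} shows that its image, which lies in $p_EA$, has positive
measure.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:functions}(i)]
Condition (A1) is part of \cite[Thm.~3.8]{RW}. The Brunn--Minkowski
inequality gives $S(t)\ge cV(A_t)^{(d-1)/d}$, and with
Lemma~\ref{lem:comp} this is (A2). If $k$ is a gap, then $1\le k\le d-2$.
By Theorem~\ref{thm:ineq} and Lemma~\ref{lem:fav}, $\mu_k^+(A_t)\ge c$ for
$0<t\le1$. Now (A3) follows from \eqref{eq:parallel}, because
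$\bv_k(A;\cdot)\equiv0$.
\end{proof}

\section{Proof of Theorem~\ref{thm:functions}(ii)}\label{sec:suff}

Let $\phi$ be admissible, $J=J(\phi)$ and $G=G_\phi$. The set $A$ will be
a union of grids. A first family of grids fills nested shells and
produces the prescribed masses; here (A2) ensures that each shell is
thicker than its mesh. A second family covers the unwanted faces whose
dimension is a gap; here (A3) ensures that it adds little mass.

Put $h_n=4^{-n}$. We only use $n\ge n_0$, where $n_0\ge1$ is so large that
(A2) and (A3) hold for $t\le h_{n_0}$ and that $\phi_j(h_{n_0})>0$ for all
$j\in J$. A \emph{block} of \emph{generation} $n$ and \emph{type} $j\in J$
is a closed axis-parallel box $P$ with sides at least $h_n$, labelled by
$n$ and $j$. Cutting each side into equal parts, we divide $P$ into
\emph{cells} with sides in $(h_n/2,h_n]$. Let $\sk P$ be the union of the
$j$-dimensional faces of these cells. Every point of $P$ is within
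$dh_n/2$ of $\sk P$, and
\begin{equation}\label{eq:sk}
\sH^j(\sk P)\le C\,V(P)\,h_n^{j-d}.
\end{equation}

\emph{Step 1: primary blocks.} Let $\rho_n=\Lambda V_\phi(h_n)^{1/d}$ and
$Q_n=[-\rho_n,\rho_n]^d$, with $\Lambda$ to be chosen. Since $G$ is
nonincreasing, $\rho_{n+1}\ge\rho_n/4$ and
\begin{equation}\label{eq:shell}
c\Lambda^dh_n^dG(h_n)\le\rho_n^d-\rho_{n+1}^d\le\Lambda^dh_n^dG(h_{n+1}).
\end{equation}
By (A2),
$\rho_n-\rho_{n+1}\ge(\rho_n^d-\rho_{n+1}^d)/(d\rho_n^{d-1})\ge c\Lambda h_n$.
The hyperplanes $x_i=\pm\rho_{n+1}$ cut the shell between $Q_n$ and
$Q_{n+1}$ into $3^d-1$ boxes with sides at least $c\Lambda h_n$. The $2d$
boxes that share a facet with $Q_{n+1}$ have volume at least
$c\Lambda^dh_n^dG(h_n)$. These constants $c$ do not depend on $\Lambda$ or
$n$.

Fix $\Lambda$ large. Assign to each $j\in J$ a different one of these $2d$
boxes and cut it into $2^d$ boxes, one of which, $W_{j,n}$, has volume
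\[
V(W_{j,n})=(16d\,h_n)^d\big(1+h_n^{-j}\phi_j(h_n)\big).
\]
For large $\Lambda$, this can be done so that all boxes in the shell have
sides at least $16d\,h_n$. They are the \emph{primary} blocks of
generation $n$. We give $W_{j,n}$ the type $j$. All the others get a type
$j$ that maximizes $h_{n+1}^{-j}\phi_j(h_{n+1})$.

\emph{Step 2: secondary blocks.} By (A3), for each gap $k$ and each $n$
there is $j=j(k,n)<k$ with $\phi_j(h_n)\ge ch_n^{j-k}$. We add blocks
recursively by the following rule. Suppose that $P$ is a block of
generation $r$ and type $j$, that $k<j$ is a gap, and that $F$ is a
$k$-dimensional face of the box $P$. Then, for every $n>r$,
\[
F^{(n)}=F+[-2dh_n,2dh_n]^d
\]
is a block of generation $n$ and type $j(k,n)$, called a \emph{child} of
$P$.

Types decrease from parent to child. So each block is the last member of
a chain of at most $d$ blocks that starts with a primary one. There are
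at most $Cn^d$ blocks of generation at most $n$. If a chain passes through
$F^{(r)}$ with $r>n$, then this and all later members lie in
\begin{equation}\label{eq:spread}
F+[-\tfrac23dh_n,\tfrac23dh_n]^d,
\end{equation}
since $\sum_{r>n}h_r=h_n/3$. In particular, all blocks lie in a bounded
set, and $V(F^{(n)})\le Ch_n^{d-k}$. With \eqref{eq:sk} and
\eqref{eq:shell}, we find that every block $P$ of generation $n$ and type
$j$ satisfies
\begin{equation}\label{eq:mass}
\sH^j(\sk P)\le C\phi_j(h_{n+1}).
\end{equation}
Let $A$ be the closure of the union of all the sets $\sk P$.

\emph{Step 3: late generations have small reach.} Let $Z_n$ be the closed
set of all $x$ such that $\dist(y,A)\le dh_n/2$ whenever
$|y-x|\le dh_n$. If $(x,u)\in N(A)$ and $x\in Z_n$, then
$\delta(x,u)<dh_n$. We claim that a block $P$ of generation larger than
$n$ lies in $Z_n$ if no member of its chain has generation $n$.

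If the chain starts after generation $n$, then $P$ lies in
$Q_{n+1}+[-\frac23dh_n,\frac23dh_n]^d$. So the $dh_n$-neighborhood of $P$
lies in $Q_n$, and every point of $Q_n$ is within $dh_n/2$ of $A$.
Otherwise, the chain passes from a block of generation less than $n$ to a
child $F^{(r)}$ with $r>n$. By \eqref{eq:spread}, the
$dh_n$-neighborhood of $P$ then lies in the block $F^{(n)}$. This proves
the claim.

Every chain misses one of the $d+1$ generations $n,\dots,n+d$. Hence all
blocks of generation larger than $n+d$ lie in the closed set
$Z_n\cup\dots\cup Z_{n+d}$. We conclude:
\begin{enumerate}
\item[(a)] If $\delta(x,u)\ge dh_n$, then $x\in\sk P$ for a block $P$ of
generation at most $n+d$.
\item[(b)] No pair in $N(A)$ has its foot point on a face $F$ as in
Step~2, because $F\subset Z_n$ for all large $n$.
\end{enumerate}

\emph{Step 4: the upper bound in \eqref{eq:real1}.} By (a), $N(A)$ is
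covered by the countably many manifolds
$N_F=\operatorname{relint}F\times(\mathbb S^{d-1}\cap F^\perp)$, where $F$
runs through the faces of cells of blocks $P$ with $F\subset\sk P$.
Comparing tangent spaces, we see that almost everywhere on
$N(A)\cap N_F$ exactly $\dim F$ principal curvatures are $0$ and the
others are $\infty$. Therefore $\omega_{d-i}\,\mu_i(A;\cdot)$ is the
restriction of $\sH^{d-1}$ to $N(A)\cap\bigcup_{\dim F=i}N_F$. In
particular it is nonnegative, and $\mu_i(A;N_F)\le\sH^i(F)$ for
$\dim F=i$.

Let $P$ have type $j$ and generation at most $n+d$. Its $i$-dimensional
faces contribute as follows. For $i>j$, there are none in $\sk P$. For
$i=j$, they contribute at most $C\phi_i(h_{n+d+1})$, by \eqref{eq:mass}.
Now let $i<j$. If a face $F$ does not lie in an $i$-dimensional face of
the box $P$, then one of the coordinates that are constant on $F$ takes a
value interior to the corresponding side of $P$. In that coordinate
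direction, $\sk P$ extends to both sides of $F$. So the normals at $F$
are orthogonal to this direction and form a null set. The faces of the box
$P$ itself contribute nothing if $i\notin J$, by (b). If $i\in J$, they
contribute at most $C\le C'\phi_i(h_{n_0})$. For $dh_n\le t<4dh_n$, it
follows from (a) that
\[
\bv_i(A;t)\le Cn^d\phi_i(h_{n+d+1})\le C|\log t|^d\phi_i(ct).
\]

\emph{Step 5: the lower bound in \eqref{eq:real1}.} Let $j\in J$ and
$W=W_{j,n}$. Primary blocks have disjoint interiors. By
\eqref{eq:spread}, the descendants of a primary block of generation $r$
stay within distance $\frac23dh_r$ of its boundary, in the maximum norm.
For $r\ge n-1$, this distance is less than $3dh_n$. For $r\le n-2$, the
descendants do not reach $W\subset Q_{r+2}$, because
$\rho_{r+1}-\rho_{r+2}\ge4dh_r$. So $A$ coincides with $\sk W$ at all
points of $W$ farther than $3dh_n$ from $\partial W$.

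The concentric box with half the side lengths of $W$ is at distance at
least $4dh_n$ from $\partial W$. It contains at least $cV(W)h_n^{-d}$
faces of dimension $j$. The concentric half of each such face is at
distance at least $h_n/8$ from all other $j$-dimensional faces. All
vectors orthogonal to the face are therefore normals there, with local
reach at least $h_n/16$. For $h_n/64\le t<h_n/16$, we get
\[
\bv_j(A;t)\ge cV(W)h_n^{j-d}\ge c\phi_j(h_n)\ge c\phi_j(64t).
\]

\emph{Step 6: the volume.} Let $dh_n\le t<4dh_n$. Then $A_t\supset Q_n$,
which gives the lower bound in \eqref{eq:real2}, since
$V_\phi(4s)\le4^dV_\phi(s)$. By \eqref{eq:spread}, every block of
generation larger than $n$ lies within $Ch_n$ of $Q_{n+1}$ or of a face
$F$, as in Step~2, of a block of generation at most $n$. These faces have
dimension at most $d-2$. Hence $V(A)\le C\rho_n^d+Cn^dh_n^2$ for all $n$,
and so $V(A)=0$.

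Moreover, $A_t$ is covered by the $Ch_n$-neighborhoods of $Q_{n+1}$ and of
the sets $\sk P$ of generation at most $n$. The first has volume at most
$C\rho_n^d$. By \eqref{eq:mass}, each of the others has volume at most
$Ch_n^dG(h_{n+1})\le CV_\phi(t)$. This gives the upper bound in
\eqref{eq:real2}. \qed

\section{Proof of Theorem~\ref{thm:range}}\label{sec:range}

\begin{proof}[Necessity]
By \cite[Thm.~3.8]{RW}, it remains to prove (R2) and the upper bound in
(R3). Let $k$ be a gap. By (A3), some $j<k$ has $b_j\ge k$. If there is
only one such $j$, the other terms in (A3) tend to zero. Then
$t^{k-j}\bv_j(A;t)\ge c/2$ for small $t$, so $a_j\ge k$. This is (R2).

For (R3) we may assume $B'<d$. Let $t\searrow0$ along a sequence on which
$t^{-p}\bv_p(A;t)=t^{-a_p+o(1)}$. Then
$G_\beta(t)\le t^{-\max\{a_p,B'\}+o(1)}$. By (A2) and \eqref{eq:RW},
$V_\beta(t)\le t^{d-w_0+o(1)}$. Fix $y\in(0,1]$ and put $r=t^y$. Since
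$\bv_p$ is nonincreasing,
\[
V_\beta(r)\le V_\beta(t)+r^{d-p}\bv_p(A;t)
+\sum_{j\ne p}\int_0^rs^{d-1-j}\bv_j(A;s)\,ds .
\]
The last sum is at most $r^{d-B'+o(1)}$, and it is zero if $J=\{p\}$. By
\eqref{eq:dims},
\[
Dy\le\max\{w_0-d(1-y),\ a_p-p(1-y),\ B'y\}.
\]
Now (R3) follows from \eqref{eq:Psi}.
\end{proof}

\begin{proof}[Sufficiency]
Assume (R1)--(R3), and note that $\max J\le D\le B$. We construct an
admissible tuple with the required exponents, working in the variable
$x=|\log t|$. The functions grow at their maximal rates $b_j$, except near
a sparse sequence of scales, where they drop to prescribed values. All
indices $j$ below belong to $J$.

\emph{Step 1: patterns.} A \emph{pattern} is a pair $(\gamma,w)$, with
$\gamma\in\R^J$ and $|\gamma|:=\max_j\gamma_j$, such that
\begin{enumerate}
\item[(P1)] $a_j\le\gamma_j\le b_j$ and
$|\gamma|\le w\le\min\{B,\frac d{d-1}|\gamma|\}$;
\item[(P2)] for every gap $k$ there is $j<k$ with $\gamma_j\ge k$;
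\item[(P3)] $\max\big\{w-d(1-y),\ \max_j\min\{b_jy,\gamma_j-j(1-y)\}\big\}
\ge Dy$ for $0<y\le1$.
\end{enumerate}
Taking $y=1$ shows $w\ge D$. Since $\gamma_j-j(1-y)\ge\gamma_jy$,
condition (P3) holds whenever $|\gamma|\ge D$. We use the following
$\#J+1$ patterns.

The first is $\gamma_j=\min\{b_j,D\}$, $w=D$. It satisfies (P2) by (R1)
and (R2), and $|\gamma|=D$. Next, for each $i\in J$, we take
$\gamma_i=a_i$, $\gamma_j=b_j$ for $j\ne i$, and
$w=\min\{B,\frac d{d-1}|\gamma|\}$. Here (P2) follows from (R2). If
$i\ne p$ or $D\le B'$, then $|\gamma|\ge D$. In the remaining case,
$w=w_0$ and $D\le\Psi_p(a_p,w_0)$, so (P3) follows from \eqref{eq:Psi} and
$b_p\ge D$.

Run through these patterns cyclically. If $(\gamma,w)$ is the $n$-th term,
put
\[
\gamma_j^n=\min\{b_j,\gamma_j+1/n\},\qquad w^n=\max\{w,|\gamma^n|\}.
\]
This is again a pattern, and $\gamma_j^n-j\ge(b_j-j)/(dn)$.

\emph{Step 2: logarithmic profiles.} Let $X_0=E_0=0$, and for $n\ge1$ let
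$X_n=d^{2n}(n!)^2$ and $E_n=\max_{r\le n}(d-w^r)X_r$. Put $f_j(0)=0$, and
for $X_{n-1}<x\le X_n$,
\[
f_j(x)=\min\{b_jx,\ \ jx+(\gamma_j^n-j)X_n,\ \ dx-E_{n-1}\}.
\]
Let $f=\max_jf_j$. For $x\le dnX_{n-1}$, the second entry of the minimum
is at least the first. Hence the right limit of $f_j$ at $X_n$ is
\[
f_j(X_n+)=\min\{b_jX_n,\ dX_n-E_n\}\ge f_j(X_n),
\]
where the inequality uses $\gamma_j^n\le w^n$. So $f_j(x)-jx$ is
nondecreasing. Since $w^n\le B$, we also have $f(X_n+)=dX_n-E_n$.

From $w^r\ge D$ we get $dx-E_{n-1}\ge Dx$ for $x\ge X_{n-1}$, and thus
\begin{equation}\label{eq:flow}
f_j(x)\ge\min\{\gamma_j^n,D\}\,x\ge a_jx\qquad(X_{n-1}<x\le X_n).
\end{equation}
On the other hand, $f_j(X_n)\le\gamma_j^nX_n$, and $\gamma_j^n\to a_j$
along a subsequence. At $x=dnX_{n-1}$, we have
$f_j(x)\ge\min\{b_j,d-1/n\}x$. Consequently,
\begin{equation}\label{eq:fexp}
\liminf_{x\to\infty}f_j(x)/x=a_j,\qquad\limsup_{x\to\infty}f_j(x)/x=b_j .
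\end{equation}

Let $g(x)=\sup_{y\ge x}\big(f(y)-d(y-x)\big)$. The function $f(y)-dy$ is
nonincreasing on each interval $(X_{n-1},X_n]$. So, on that interval,
\begin{equation}\label{eq:g}
g(x)=\max\{f(x),\ dx-E_n\}.
\end{equation}
There we have $dx-E_n\le\min\{w^nx,dx-E_{n-1}\}$ and
$f(x)\ge\min\{|\gamma^n|x,dx-E_{n-1}\}\ge0$. By (P1),
\begin{equation}\label{eq:giso}
g\le\tfrac d{d-1}f .
\end{equation}
By \eqref{eq:g}, $g(x)$ is the minimum of $dx-E_{n-1}$ and of $X_n$ times
the left-hand side of (P3) for $(\gamma^n,w^n)$ at $y=x/X_n$. Hence
$g(x)\ge Dx$. Also $g(X_n)\le w^nX_n$, and $w^n\to D$ along a subsequence.
Therefore
\begin{equation}\label{eq:gexp}
\liminf_{x\to\infty}g(x)/x=D .
\end{equation}

\emph{Step 3: the admissible tuple.} Let $\ell(x)=2\log(1+x/2)$ and
$\xi(x)=x-\ell(x)$. Both are increasing bijections of $[0,\infty)$. Put
$\phi_j\equiv0$ for $j\notin J$, and for $j\in J$ define
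\[
t^{-j}\phi_j(t)=\exp\big(f_j(\xi(x))+(d-1)\ell(x)\big),\qquad t=e^{-x}.
\]
Then $\log\phi_j(t)=f_j(\xi)-j\xi+(d-1-j)\ell$ is nondecreasing in $x$.
Condition (A1) is clear, and (A3) follows from (P2) and \eqref{eq:flow}.
Up to factors between $1$ and $d$, the function $t^{-d}V_\phi(t)$ equals
\[
\int_x^\infty\exp\Big(f(\xi(y))-d\big(\xi(y)-\xi(x)\big)
+d\ell(x)-\ell(y)\Big)\,dy .
\]
Since $e^{-\ell}$ is integrable, this is at most
$C\exp(g(\xi(x))+d\ell(x))$. With \eqref{eq:giso}, we obtain (A2).

For a lower bound, we use $V_\phi(t)\ge e^{-dy}G_\phi(e^{-y})/d$ for
$y\ge x$. If $X_{n-1}<\xi(x)\le X_n$, we take $y=x$ or let
$\xi(y)\searrow X_n$, according to which term in \eqref{eq:g} is larger.
In both cases $\ell(y)=O(\log X_n)=O(\log x)$. Altogether,
\[
\log(t^{-d}V_\phi(t))=g(\xi(x))+O(\log x).
\]
Let $A$ be the set given by Theorem~\ref{thm:functions}(ii). By
\eqref{eq:real1}, \eqref{eq:real2}, \eqref{eq:fexp} and \eqref{eq:gexp},
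it has the required exponents and dimension.
\end{proof}

\begin{proof}[Proof of the corollaries]
The conditions in Corollary~\ref{cor:upper} follow from (R1) and (R2).
Conversely, they imply (R1)--(R3) for $a_i=b_i$ and $D=B$, since
$\Psi_p(B,B)=B$. Inequality \eqref{eq:intro-gap} follows from these
conditions for $k\le\max J$, and from \eqref{eq:RW} for $k\ge\max J$. For
the last claim, take $b_i=d-\frac12$ on the given subset and $b_i=i$
elsewhere.

For $J=\{0\}$, we have $\sdim A=\lm_0(A)$ by \eqref{eq:dims}, and
(R1)--(R3) reduce to \eqref{eq:triple}. For an arbitrary set $A$, the
tuple $(G_\beta,0,\dots,0)$ is admissible. By
Theorem~\ref{thm:functions}(ii), there is thus a set with $J=\{0\}$ and
the same three dimensions as $A$. The bound in \eqref{eq:triple} is
weakest for $B=d$, and this gives the range of $(s,D)$.
Corollary~\ref{cor:S} follows.

In Corollary~\ref{cor:lower}, either $J=\{0\}$ and $a=\sdim A$, or
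$a\ge1$ by (R1). The first case is covered by Corollary~\ref{cor:S}. Any
pair with $1\le a\le D\le d$ is obtained from $J=\{0,1\}$, $a_0=a_1=a$ and
$b_0=b_1=D$.
\end{proof}

\section{Examples}\label{sec:ex}

\begin{examp}[A gap in $\R^3$]
Suppose that $\mu_1(A;\cdot)\equiv0$ and $\mu_2(A;\cdot)\not\equiv0$. Then
$\lm_0(A)\ge1$ by (R2). So the vector of exponents $(\frac12,-\infty,2)$
does not occur, although it satisfies all conditions of
\cite[Thm.~3.8]{RW}. The vector $(1,-\infty,2)$ does occur.
\end{examp}

\begin{examp}[Strict inequality in \eqref{eq:RW}]
Take $J=I_d$, $a_i=i$, $b_i=d$ and $D=d$. Theorem~\ref{thm:range} gives a
Lebesgue null set of Minkowski dimension $d$ whose lower basic exponents
are those of a cube.
\end{examp}

\begin{examp}[The logarithm cannot be replaced by a constant]\label{ex:log}
Let $d\ge3$, $q=d/(d-1)$ and $t_n=2^{-n!}$. Put $\phi_0=t_n^{-q}$ on
$[t_{n+1},t_n)$ and $\phi_0=1$ on $[t_1,1]$. Let $\phi_1\equiv1$ and
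$\phi_i\equiv0$ for $i\ge2$. There are no gaps, $G_\phi(t)\ge1/t$, and
$V_\phi(t)\le Ct^dG_\phi(t)+Ct^{d-q}$. So $\phi$ is admissible. We show
that no compact set $A$ satisfies
\[
c_0\,\phi_i(t/c_0)\le\bv_i(A;t)\le c_0^{-1}\phi_i(c_0t)
\]
with some $c_0>0$, for all $i$ and all small $t$.

Suppose that $A$ does. By the coarea formula and \eqref{eq:steiner}, for
almost every $t$ the perimeter measure $\Pi$ of $A_t$ is the image of
$\Theta_0(t)\sH^{d-1}$ on $\{\delta>t\}$ under $(x,u)\mapsto x+tu$. Choose
such a $t\in[t_n/c_0,2t_n/c_0]$ and let $n\to\infty$. Then
$\bv_0(A;t)=o(1/t)$ and $\Pi(\R^d)\le Ct^{d-2}$, while
Lemma~\ref{lem:comp}(i) gives
\begin{equation}\label{eq:vol}
V(A_t)\ge ct^{d-q}=c\,t^{(d-2)q}.
\end{equation}
The measure $|\mu_1|(A;\cdot)$ is finite. Given $\eta>0$, choose $r_0>0$
with $|\mu_1|(A;\{\delta\le r_0\})\le\eta$. Then $\Pi\le\Pi'+\Pi''$, where
$\Pi'$ is the image of $Ct^{d-2}|\mu_1|$ on $\{\delta>r_0\}$, and
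$\Pi''(\R^d)\le C(\eta+o(1))t^{d-2}$. By Lemma~\ref{lem:comp}(iii),
$\Pi'(X)\le Ct^{d-2}r$ for all balls $X$ of radius $r\in[t,r_0/2]$.

We now use Gustin's covering argument \cite{Gu}. There are disjoint balls
$X_i$, of radii $r_i$, in which $A_t$ has density $1/2$ and whose fivefold
enlargements cover almost all of $A_t$. By the relative isoperimetric
inequality, $r_i^{d-1}\le C\Pi(X_i)$. In particular, $r_i\le r_0/2$ for
large $n$. If $r_i>Kt$ with a large constant $K$, the term $\Pi'(X_i)$ can
be absorbed, and $r_i^{d-1}\le C\Pi''(X_i)$. Hence
\[
V(A_t)\le C\sum_ir_i^d\le CKt\,\Pi(\R^d)+C\,\Pi''(\R^d)^q
\le CKt^{d-1}+C(\eta+o(1))^q\,t^{d-q}.
\]
Since $q>1$, this contradicts \eqref{eq:vol} for small $\eta$.
\end{examp}

\section{Outlook}\label{sec:out}

Theorem~\ref{thm:range} settles the range of the exponents. The finer
question of describing the basic functions up to constant factors remains
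open. By Example~\ref{ex:log}, for $d\ge3$ it requires conditions beyond
admissibility, and we do not know the smallest factor that can replace
$|\log t|^d$ in \eqref{eq:real1}. We also do not know whether
Theorem~\ref{thm:ineq} has a version without the diameter, in which
$C\mu_k^+(A_t)$ bounds the $k$-dimensional Hausdorff content of $A_t$. The
analogous statement for $k=d-1$ is the boxing inequality \cite{Gu}.

\begin{thebibliography}{99}

\bibitem{CNS} L.~Caffarelli, L.~Nirenberg and J.~Spruck.
Nonlinear second-order elliptic equations V. The Dirichlet problem for
Weingarten hypersurfaces. \emph{Comm. Pure Appl. Math.}, 41:47--70, 1988.

\bibitem{CW} S.-Y.~A.~Chang and Y.~Wang.
Inequalities for quermassintegrals on $k$-convex domains.
\emph{Adv. Math.}, 248:335--377, 2013.

\bibitem{DWZ} Q.~Dai, X.-J.~Wang and B.~Zhou.
A potential theory for the $k$-curvature equation.
\emph{Adv. Math.}, 288:791--824, 2016. arXiv:1703.01607.

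\bibitem{CL} J.~H.~S.~de Lira and F.~F.~Cruz.
The Dirichlet problem for curvature equations in Riemannian manifolds.
\emph{Indiana Univ. Math. J.}, 62:815--854, 2013. arXiv:1204.5993.

\bibitem{EG} L.~C.~Evans and R.~F.~Gariepy.
\emph{Measure theory and fine properties of functions}. CRC Press, 1992.

\bibitem{Fe} H.~Federer. \emph{Geometric measure theory}. Springer, 1969.

\bibitem{Gu} W.~Gustin. Boxing inequalities.
\emph{J. Math. Mech.}, 9:229--239, 1960.

\bibitem{HLW} D.~Hug, G.~Last and W.~Weil.
A local Steiner-type formula for general closed sets and applications.
\emph{Math. Z.}, 246:237--272, 2004.

\bibitem{LT} M.~Lin and N.~S.~Trudinger.
On some inequalities for elementary symmetric functions.
\emph{Bull. Austral. Math. Soc.}, 50:317--326, 1994.

\bibitem{RW} G.~Radunovi\'c and S.~Winter.
Support measures in fractal geometry. arXiv:2508.08780, revised version.

\bibitem{RaW} J.~Rataj and S.~Winter.
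On volume and surface area of parallel sets.
\emph{Indiana Univ. Math. J.}, 59:1661--1685, 2010.

\bibitem{RaW2} J.~Rataj and S.~Winter.
Characterization of Minkowski measurability in terms of surface area.
\emph{J. Math. Anal. Appl.}, 400:120--132, 2013.

\bibitem{Re} R.~C.~Reilly.
Variational properties of functions of the mean curvatures for
hypersurfaces in space forms. \emph{J. Differential Geom.}, 8:465--477,
1973.

\bibitem{Sa} M.~Santilli.
Fine properties of the curvature of arbitrary closed sets.
\emph{Ann. Mat. Pura Appl.}, 199:1431--1456, 2020. arXiv:1708.01549.

\bibitem{Sp} E.~Spadaro. Mean-convex sets and minimal barriers.
arXiv:1112.4288.

\bibitem{Tr} N.~S.~Trudinger.
Isoperimetric inequalities for quermassintegrals.
\emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire}, 11:411--425, 1994.

\bibitem{Wi} S.~Winter. Lower S-dimension of fractal sets.
\emph{J. Math. Anal. Appl.}, 375:467--477, 2011. arXiv:1003.3776.

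\end{thebibliography}
\end{document}
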